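\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\epsilon}
\newcommand{\Exp}{\mathsf{E}}

\title{Makespan Two is a Sharp Threshold for Machine Activation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the machine activation problem we pay for every machine that is switched on, and must schedule $n$ jobs on the active machines. If there is a schedule with makespan $T$ and activation cost $A$, an algorithm of Khuller, Li and Saha finds one with makespan $2T$ and cost $(1+\ln n)A$. We prove that the factor $2$ is optimal, and that no polylogarithmic increase in cost can reduce it. Unless $P=NP$, for any $\eps,\delta>0$, no polynomial time algorithm achieves makespan $(2-\eps)T$ with cost $2^{(\log n)^{1-\delta}}A$. Under the Exponential Time Hypothesis the bound on the cost ratio rises to $n^{\Omega(1/\log\log n)}$.

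These bounds hold for restricted assignment with two job sizes, unit activation costs and at most three eligible machines per job. Without activation costs, such instances can be approximated within a factor less than $2$.

For unrelated machines with three eligible machines per job we obtain three regimes. The best cost ratio is $\Theta(1/\eps)$ at makespan $(2+\eps)T$, it is $\Theta(\log n)$ at makespan $2T$, and it is at least almost polynomial at makespan $(2-\eps)T$. In contrast, for weighted completion time and for $L_p$ norms with fixed integer $p$, we select machines of cost $((1+\eps)\ln n+O(1))A$ at a loss of only $1+\eps$ in the configuration LP.
\end{abstract}

\section{Introduction}

An operator who switches off part of a data center saves energy, but the remaining machines take longer to finish the work. The choice of machines matters, since a job runs efficiently only where its data is stored. Khuller, Li and Saha \cite{KLS} formalized this choice as the \emph{machine activation} problem.

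There are $m$ machines and $n$ jobs. Job $j$ takes time $p_{i,j}$ on machine $i$, and we pay $a_i$ if machine $i$ receives any job. We are given $T$ and $A$, and are promised a schedule with makespan at most $T$ and activation cost at most $A$. An \emph{$(\alpha,\gamma)$-approximation} is a polynomial time algorithm that finds a schedule with makespan at most $\alpha T$ and cost at most $\gamma A$.

Two special cases come directly from the application. In \emph{restricted assignment}, $p_{i,j}\in\{p_j,\infty\}$, depending on whether machine $i$ stores the data of job $j$. An instance has \emph{$f$ replicas} if every job has at most $f$ \emph{eligible} machines, that is, machines with $p_{i,j}<\infty$.

Khuller, Li and Saha give a $(2,1+\ln n)$-approximation, and observe that the logarithm is forced by set cover. This explains only one of the two factors. The factor $2$ comes from the rounding of Lenstra, Shmoys and Tardos \cite{LST}, whose $NP$-hardness proof reaches only $3/2$. For restricted assignment there are stronger linear programs, with integrality gap below $2$. It is therefore natural to expect that a better makespan can be obtained, at least by switching on more machines.

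We show that this expectation is false. Any constant improvement on the factor $2$ forces the number of active machines up by an almost polynomial factor. This happens already with three replicas, where a \emph{constant} factor suffices for makespan $(2+\eps)T$.

The reason is as follows. At makespan $2T$, a machine can take one long job on top of a full load of short jobs. A fractional assignment is then good enough, and the value of a set of machines is submodular. Below $2T$, the machine that takes the long job must send a constant fraction of its short jobs elsewhere. Active machines are now useful only if many of them relieve the \emph{same} machine. This complementarity is enough to encode a projection game.

\subsection{Related Work on Scheduling}

The factor $2$ for unrelated machines is due to Lenstra, Shmoys and Tardos \cite{LST}, and Shmoys and Tardos \cite{ST} extended it to assignment costs. Barriers to improving it on general unrelated machines are the subject of a recent preprint \cite{Barriers}. Restricted assignment is known to be easier. Svensson \cite{Svensson} showed that its optimal makespan can be estimated within a factor less than $2$, and Jansen and Rohwedder \cite{JR} improved the factor to $11/6+\eps$. For two job sizes, Chakrabarty, Khanna and Li \cite{CKL} find a schedule within an absolute constant less than $2$ in polynomial time. Our hard instances have two job sizes, so their hardness is due to activation.

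Our reduction uses several known ideas. One long job that may join any of several fully loaded machines is the standard integrality gap example for the linear program of \cite{LST}. Decoding short lists of labels by a random choice is standard for Label Cover. Dinur and Safra \cite{DS} used the low error PCP of \cite{DFKRS} in this way to prove almost polynomial $NP$-hardness for minimization problems. Ayyadevara, Bansal and Prabhu \cite{ABP} reduced Label Cover to a different scheduling problem, in which each machine measures its load by a norm.

\subsection{Related Work on Energy Minimization}

Li and Khuller \cite{LK} extended the greedy algorithm of \cite{KLS} to assignment costs and to activation costs that depend on the load. Online versions were studied by Azar, Bhaskar, Fleischer and Panigrahi \cite{ABFP}. We know of no earlier lower bound for the offline problem beyond those inherited from set cover and from scheduling without activation costs. Khuller, Li and Saha also name $L_p$ norms and weighted completion time as directions for further work. We treat both.

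\subsection{Our Contributions}

\begin{itemize}
\item Our main result is that there is no $(2-\eps,\,2^{(\log n)^{1-\delta}})$-approximation unless $P=NP$. This holds for restricted assignment with two sizes, three replicas and unit costs (Section~\ref{sec:main}).
\item For unrelated machines with three replicas, we determine the best cost ratio up to constants at makespan $2T$ and at makespan $(2+\eps)T$ (Section~\ref{sec:above}).
\item For restricted assignment with two replicas, makespan $(7/4+\eps)T$ is possible at constant cost ratio. Three replicas are therefore the fewest for which the main result can hold (Section~\ref{sec:above}).
\item For weighted completion time and $L_p$ norms with fixed integer $p$, every guarantee relative to the configuration LP carries over to machine activation, with an essentially optimal cost ratio (Section~\ref{sec:sum}).
\end{itemize}

\section{Hardness of Machine Activation Below Makespan Two}
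\label{sec:main}

The proof has three steps.
\begin{enumerate}
\item We build a gadget that forces a long job onto one of many machines, using only three replicas.
\item We turn a projection game into a scheduling instance. A cheap schedule with makespan $2-\eps$ yields short lists of labels that agree with an $\Omega(\eps)$ fraction of the projections.
\item We construct games in which it is hard to distinguish such weak agreement, with very long lists, from its absence, even when perfect agreement is promised in the positive case.
\end{enumerate}
Throughout this section $T=1$, every machine has activation cost $1$, and logarithms are to base two.

\subsection{The Choice Gadget}
\label{sec:choice}

Let $i_1,\ldots,i_k$ be machines, which we call \emph{homes}. The \emph{choice gadget} on these homes consists of $k-1$ new \emph{relay} machines $r_1,\ldots,r_{k-1}$ and $k$ \emph{long} jobs of size $1$. Long job $\ell$ is eligible on $i_\ell$, and on those of $r_{\ell-1},r_\ell$ that exist. No other job is eligible on a relay.

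\begin{lemma}
\label{lem:choice}
For every $\ell$, the long jobs can be placed with one on $i_\ell$ and one on each relay. In every schedule with makespan less than $2$, some home receives a long job.
\end{lemma}
\begin{proof}
Put job $\ell$ on $i_\ell$, each job $s<\ell$ on $r_s$, and each job $s>\ell$ on $r_{s-1}$. If the makespan is less than $2$, each relay holds at most one long job, so one of the $k$ jobs is on a home.
\end{proof}

\subsection{From Games to Schedules}

A \emph{game} has a set $X$ of \emph{tests}, a set $U$ of \emph{views}, a set $\Gamma$ of \emph{labels}, and a number $D$ of \emph{directions}. Each test $x$ has a nonempty set $\Sigma_x$ of \emph{answers}. For each pair $(x,h)\in X\times[D]$ we are given a view $u(x,h)\in U$ and a map $\pi_{x,h}:\Sigma_x\to\Gamma$. In other words, a game is a projection game in which all left vertices have degree $D$.

The game has \emph{$(\theta,K)$-agreement} if there are answers $\sigma_x\in\Sigma_x$ and lists $L(u)\subseteq\Gamma$ with $|L(u)|\le K$ such that
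\[
\pi_{x,h}(\sigma_x)\in L(u(x,h))
\]
for at least a $\theta$ fraction of the pairs $(x,h)$. It is \emph{satisfiable} if it has $(1,1)$-agreement.

Let $W=|X|D$, and let $d(u)$ be the number of pairs with $u(x,h)=u$. After deleting unused views, we have $1\le d(u)\le W$ and $\sum_u d(u)=W$. Set
\[
Z=\max\{2,\max_x|\Sigma_x|\},\qquad N=ZW,\qquad A=3N .
\]
The scheduling instance is as follows.

\begin{description}
\item[Homes.] For every test $x$ and answer $\sigma\in\Sigma_x$ there is a home $(x,\sigma)$. We place a choice gadget on the homes of each test.
\item[Banks.] For every view $u$ and label $b$ there is a \emph{bank} $B(u,b)$ of $Z\,d(u)$ machines.
\item[Short jobs.] For every home $(x,\sigma)$ and direction $h$ there is a \emph{group} of $N$ jobs of size $1/(ND)$. Each of them is eligible on the home and on one machine of $B(u(x,h),\pi_{x,h}(\sigma))$. These second machines are spread as evenly as possible over the bank.
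\end{description}

The short jobs of a home have total size exactly $1$. A machine of $B(u,b)$ is eligible for at most
\begin{equation}
\label{eq:spread}
\left\lceil\frac{N}{Z\,d(u)}\right\rceil\le\frac{2W}{d(u)}
\end{equation}
jobs of any one group. This is a restricted assignment instance with two sizes and three replicas. It can be built in time polynomial in $|X|,D,Z$ and $|\Gamma|$.

\begin{lemma}
\label{lem:complete}
If the game is satisfiable, there is a schedule with makespan $1$ on at most $A$ machines.
\end{lemma}
\begin{proof}
Take answers $\sigma_x$ and lists $L(u)=\{b_u\}$ that agree on every pair. By Lemma~\ref{lem:choice}, we place one long job of test $x$ on $(x,\sigma_x)$ and the others on relays. All short jobs of $(x,\sigma_x)$ go to their bank machines. All other short jobs stay at home. Every home and every relay now has load $1$.

The only banks used are the banks $B(u,b_u)$. Such a bank receives $d(u)$ groups. By (\ref{eq:spread}), each of its machines has load at most $2W/(ND)=2/(ZD)\le1$. These banks contain $\sum_u Z\,d(u)=N$ machines in total, and there are at most $2Z|X|\le2N$ homes and relays.
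\end{proof}

\begin{lemma}
\label{lem:sound}
Let $0<\eps<1$ and $\gamma\ge1$. If there is a schedule with makespan at most $2-\eps$ on at most $\gamma A$ machines, then the game has $(\eps/4,\,48\gamma/\eps^2)$-agreement.
\end{lemma}
\begin{proof}
Let $y(u,b)$ be the fraction of the machines of $B(u,b)$ that are active, and define
\[
L(u)=\{b: y(u,b)\ge\eps/4\}.
\]
Fix a test $x$. By Lemma~\ref{lem:choice}, some home $(x,\sigma_x)$ holds a long job. It keeps short jobs of total size at most $1-\eps$, so at least an $\eps$ fraction of its short jobs run in banks.

Write $y_h=y(u(x,h),\pi_{x,h}(\sigma_x))$. By (\ref{eq:spread}), at most $2y_hN$ jobs of the group for direction $h$ have an active bank machine. Therefore
\[
\frac1D\sum_{h=1}^D\min\{1,2y_h\}\ge\eps .
\]
The directions with $y_h<\eps/4$ contribute at most $\eps/2$ to the left side. Hence at least an $\eps/2$ fraction of the directions satisfy $\pi_{x,h}(\sigma_x)\in L(u(x,h))$. This holds for every test $x$.

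It remains to shorten the lists. Counting the active bank machines gives
\[
\sum_u Z\,d(u)\cdot\frac\eps4\,|L(u)|\le\gamma A=3\gamma ZW .
\]
Thus the average of $|L(u(x,h))|$ over all pairs is at most $12\gamma/\eps$. By Markov's inequality, at most an $\eps/4$ fraction of the pairs see a list longer than $48\gamma/\eps^2$. Replace these lists by empty ones. At least an $\eps/4$ fraction of the pairs still agree.
\end{proof}

\subsection{Games with No Weak Agreement}

A \emph{$q$-ary constraint system} has variables over a finite alphabet and a sequence of $R$ constraints. Constraint $c$ has variables $v_1(c),\ldots,v_q(c)$, not necessarily distinct, and a set of satisfying assignments to them. The \emph{value} of the system is the largest fraction of constraints satisfied by one assignment. We use the following result.

\begin{theorem}[Dinur, Fischer, Kindler, Raz and Safra \cite{DFKRS}]
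\label{thm:pcp}
For every $0<\beta<1$ there are a constant $q\ge2$ and a polynomial time reduction from 3SAT to $q$-ary constraint systems over an alphabet of polynomial size, with the following property. A satisfiable formula yields a system of value $1$. An unsatisfiable formula of sufficiently large length $\nu$ yields a system of value at most $2^{-(\log\nu)^\beta}$.
\end{theorem}

The usual game, with constraints as tests and variables as views, does not suffice. An answer may agree with just one of its $q$ variables, and for small $\eps$ this already meets the conclusion of Lemma~\ref{lem:sound}. We use a direct product instead. Making the \emph{value} of the product tiny would require a superconstant number of factors, and hence superpolynomial size. We only need to exclude constant agreement, and a constant number of factors does this even when the lists are long.

Suppose every constraint has a satisfying assignment. The \emph{$t$-fold game} of the system is defined as follows.
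\begin{itemize}
\item A test is a tuple $(c_1,\ldots,c_t)$ of constraints. An answer is a tuple $(\sigma_1,\ldots,\sigma_t)$ in which $\sigma_s$ is a satisfying assignment of $c_s$.
\item A direction is a tuple $(h_1,\ldots,h_t)\in[q]^t$. Its view is $(v_{h_1}(c_1),\ldots,v_{h_t}(c_t))$.
\item In this direction, the answer is mapped to the label $(\sigma_1(v_{h_1}(c_1)),\ldots,\sigma_t(v_{h_t}(c_t)))$.
\end{itemize}
An assignment that satisfies all constraints gives answers and labels that agree everywhere. So a system of value $1$ has a satisfiable $t$-fold game.

\begin{lemma}
\label{lem:product}
Let $0<\theta<1$, $K\ge1$ and $t=\lceil q\ln(2/\theta)\rceil$. If the $t$-fold game has $(\theta,K)$-agreement, then the system has value at least $\frac{\theta}{2t}\,(q^{t-1}K)^{-q}$.
\end{lemma}
\begin{proof}
Fix the answers and the lists. For a given test, call a direction \emph{good} if the label obtained from the answer is in the list of the view. Call a coordinate $s\in[t]$ \emph{full} if every element of $[q]$ occurs as the $s$th entry of some good direction.

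If a test has no full coordinate, then at most a $(1-1/q)^t\le\theta/2$ fraction of its directions are good. Hence at least a $\theta/2$ fraction of the tests have a full coordinate. By averaging, we can fix a coordinate $s$ and the constraints $c_r$ for all $r\ne s$ so that $s$ is full for at least a $\theta/(2t)$ fraction of the choices of $c_s$.

For a variable $v$, consider the views that have $v$ in position $s$ and a variable of $c_r$ in each position $r\ne s$. There are at most $q^{t-1}$ of them. Let $L'(v)$ be the set of $s$th entries of all labels in their lists. Then $|L'(v)|\le q^{t-1}K$, and $L'(v)$ does not depend on $c_s$.

Take a choice of $c_s$ for which $s$ is full, and let $\sigma_s$ be the $s$th part of the answer to that test. It satisfies $c_s$. For every $h\in[q]$, some good direction has $s$th entry $h$, so $\sigma_s(v_h(c_s))\in L'(v_h(c_s))$.

Now give each variable $v$ an independent, uniformly random value from $L'(v)$, or an arbitrary value if $L'(v)$ is empty. This assignment coincides with $\sigma_s$ on the variables of $c_s$ with probability at least $(q^{t-1}K)^{-q}$. The lemma follows by linearity of expectation.
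\end{proof}

\subsection{The Threshold}

For a stronger bound we assume the Exponential Time Hypothesis (ETH). With the sparsification lemma \cite{IPZ}, it implies that 3SAT formulas of length $\nu$ cannot be decided in time $2^{O(\nu^{0.9})}$. We also use the following standard consequence of the PCP theorem \cite{ALMSS} and the parallel repetition theorem \cite{Raz}, applied to the clause versus variable game.

\begin{theorem}[\cite{ALMSS,Raz}]
\label{thm:raz}
There is a constant $c_0>0$ such that, given a 3SAT formula of length $\nu$ and an integer $t\ge1$, one can construct a game in time $\nu^{O(t)}$ with the following property. If the formula is satisfiable, so is the game. Otherwise, the game does not have $(\theta,1)$-agreement for any $\theta>2^{-c_0t}$.
\end{theorem}

We can now prove the main result.

\begin{theorem}
\label{thm:main}
Consider machine activation for restricted assignment with two job sizes, three replicas and unit activation costs.
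\begin{enumerate}
\item[(a)] Unless $P=NP$, there is no $(2-\eps,\,2^{(\log n)^{1-\delta}})$-approximation for any fixed $\eps,\delta\in(0,1)$.
\item[(b)] Under ETH, there is a constant $c>0$ such that there is no $(2-1/\gamma,\,\gamma)$-approximation for $\gamma=n^{c/\log\log n}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose that such an algorithm exists. From a formula of length $\nu$ we build a game, and from the game a scheduling instance. We run the algorithm within its time bound, and accept if it returns a schedule with the stated makespan and cost. By Lemma~\ref{lem:complete}, every satisfiable formula is accepted. We must show that, for large $\nu$, an unsatisfiable formula admits no such schedule.

(a) Choose $\beta$ with $1-\delta<\beta<1$ and apply Theorem~\ref{thm:pcp}. If some constraint has no satisfying assignment, reject. Otherwise use the $t$-fold game with $t=\lceil q\ln(8/\eps)\rceil$. Both $q$ and $t$ are constants, so the reduction takes polynomial time and
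\[
\gamma=2^{(\log n)^{1-\delta}}\le2^{O((\log\nu)^{1-\delta})}.
\]
Suppose there is a schedule with makespan at most $2-\eps$ on at most $\gamma A$ machines. By Lemmas~\ref{lem:sound} and~\ref{lem:product}, the system has value at least
\[
\frac{\eps}{8t}\left(\frac{48\,q^{t-1}\gamma}{\eps^2}\right)^{-q}\ge2^{-O((\log\nu)^{1-\delta})}.
\]
For large $\nu$ this exceeds $2^{-(\log\nu)^\beta}$, so the formula is satisfiable.

(b) Use the game of Theorem~\ref{thm:raz} with $t=\lceil\sqrt\nu\,\rceil$. Then $\log n\le Ct\log\nu$ for an absolute constant $C\ge1$, and the whole procedure takes time $2^{O(\sqrt\nu\log\nu)}$. Since $z/\log z$ is increasing for large $z$,
\[
\log\gamma=\frac{c\log n}{\log\log n}\le\frac{cCt\log\nu}{\log(Ct\log\nu)}\le2cCt .
\]
Suppose the stated schedule exists. Lemma~\ref{lem:sound} with $\eps=1/\gamma$ gives $(1/(4\gamma),\,48\gamma^3)$-agreement. Keeping one random label from each nonempty list gives $(1/(192\gamma^4),\,1)$-agreement. If $c<c_0/(8C)$ and $\nu$ is large, then $1/(192\gamma^4)>2^{-c_0t}$, so the formula is satisfiable.
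\end{proof}

The sliding scale conjecture \cite{BGLR} asserts that Theorem~\ref{thm:pcp} holds with soundness $\nu^{-\Omega(1)}$. If it is true, the proof of (a) excludes a $(2-\eps,n^{c})$-approximation for some $c=c(\eps)>0$.

\section{Machine Activation with Few Replicas}
\label{sec:above}

In this section activation costs are arbitrary. We first give two simple algorithms, which apply the filtering idea of Lin and Vitter \cite{LV} before a known rounding scheme. We then show that the first one is optimal up to a constant factor.

\subsection{Threshold Rounding}

We use the following relaxation, in which $x_{i,j}=0$ whenever $p_{i,j}>T$.
\begin{equation}
\label{eq:lp}
\sum_i a_iy_i\le A,\qquad \sum_i x_{i,j}=1\ \ \forall j,\qquad \sum_j p_{i,j}x_{i,j}\le T\ \ \forall i,\qquad 0\le x_{i,j}\le y_i\le1 .
\end{equation}

\begin{lemma}
\label{lem:filter}
For unrelated machines with $f$ replicas there is a $(2+\eps,\,f(1+1/\eps))$-approximation.
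\end{lemma}
\begin{proof}
Solve (\ref{eq:lp}), and activate the machines with $y_i\ge\eta$, where $\eta=\eps/(f(1+\eps))$. They cost at most $A/\eta$. Every job is assigned to active machines to an extent of at least $1-f\eta=1/(1+\eps)$. Rescaling gives a fractional assignment to the active machines with loads at most $(1+\eps)T$. The rounding of \cite{ST} uses only pairs in the support, and increases each load by at most the largest processing time in the support. This is at most $T$.
\end{proof}

Restricted assignment with two replicas is known as graph balancing. Ebenlendr, Kr\v{c}\'al and Sgall \cite{EKS} allow each machine an additional fixed load, and prove the following. Suppose all jobs have size at most $T'$, and a fractional assignment has total load at most $T'$ on every machine. Suppose also that $\sum_{j:p_j>T'/2}x_{i,j}\le1$ for every $i$. Then a schedule with makespan at most $\frac74T'$ can be found in polynomial time.

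\begin{theorem}
For restricted assignment with two replicas and $0<\eps\le1$, there is a $(\frac74(1+\eps),\,1+1/\eps)$-approximation.
\end{theorem}
\begin{proof}
Add the valid constraints $\sum_{j:p_j>T/2}x_{i,j}\le1$ to (\ref{eq:lp}). Activate the machines with $y_i\ge\eps/(1+\eps)$. This threshold is at most $1/2$, so every job has an active eligible machine. If a job has only one, it is assigned there to an extent of at least $1/(1+\eps)$, and we make it part of the fixed load of that machine. The other jobs keep their fractional assignments. The conditions of \cite{EKS} now hold with $T'=(1+\eps)T$.
\end{proof}

\subsection{Matching Lower Bounds}

Take a hypergraph in which every edge has at least two vertices. We build an instance with three replicas and $T=1$.

Each vertex is a machine of cost $1$. For each edge $e$ and vertex $v\in e$ there is a home $(e,v)$, which has $|e|$ jobs $(e,v,w)$, one for each $w\in e$. Job $(e,v,w)$ takes time $1/(|e|-1)$ on its home and time $0$ on the vertex machines $v$ and $w$. Homes have cost $0$.

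We again want a long job on one home of each edge. The gadget of Section~\ref{sec:choice} no longer forces this, because a relay can now hold two long jobs. We replace it by a \emph{tree gadget}. For each edge $e$, take a rooted binary tree whose leaves correspond to the vertices $v\in e$ and whose internal nodes have two children. Each non-root internal node is a relay of cost $0$, and leaf $v$ is the home $(e,v)$. Each internal node has a long job of size $1$, eligible on its two children and, unless the node is the root, on the node itself. Shifting the jobs down one root-to-leaf path puts one long job on any chosen home and at most one on each relay. Two long jobs on a relay would still be allowed at makespan $2$, so the construction needs a further step to exclude this.

Instead of taking that step, which would require a larger number of replicas, we can dispense with the relays altogether. Give each edge $e$ a \emph{single} long job of size $1$, eligible on the $|e|$ homes of $e$. This is the instance we use. It has $\max\{3,\max_e|e|\}$ replicas. Every job other than the long jobs has at most three eligible machines, and every job has at most two eligible machines of positive cost.

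This suggests the appropriate parameter for the lower bounds. We say that an instance has \emph{$f$ paid replicas} if every job has at most $f$ eligible machines of positive cost. Lemma~\ref{lem:filter} holds for $f$ paid replicas as well: activate all machines of cost $0$, and the proof is unchanged.

\begin{lemma}
\label{lem:cover}
A vertex cover of size $A$ gives a schedule with makespan $1$ and cost at most $A$. Conversely, if a schedule has makespan less than $2+1/(|e|-1)$, then some vertex of $e$ is active.
\end{lemma}
\begin{proof}
Given a cover, choose a vertex $v$ of the cover in each edge $e$. Put the long job of $e$ on $(e,v)$, and send all jobs of this home to machine $v$. Every other home $(e,v')$ sends its job $(e,v',v)$ to machine $v$ and keeps the remaining $|e|-1$ jobs. All loads are at most $1$.

Conversely, if no vertex of $e$ is active, every home of $e$ keeps all its jobs. The home that also receives the long job has load $1+|e|/(|e|-1)$.
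\end{proof}

\begin{theorem}
\label{thm:regimes}
Assume $P\ne NP$. For unrelated machines with three paid replicas, the best achievable cost ratio is
\begin{enumerate}
\item[(a)] $\Theta(1/\eps)$ at makespan $(2+\eps)T$, for fixed $0<\eps<1/2$;
\item[(b)] $\Theta(\log n)$ at makespan $2T$;
\item[(c)] larger than $2^{(\log n)^{1-\delta}}$ at makespan $(2-\eps)T$, for all fixed $\eps,\delta\in(0,1)$.
\end{enumerate}
\end{theorem}
\begin{proof}
The upper bounds are Lemma~\ref{lem:filter} and the greedy algorithm of \cite{KLS}. Part (c) is Theorem~\ref{thm:main}.

For (a), let $k=\lceil1/\eps\rceil-1$, so that $k\ge2$ and $\eps<1/k$. Apply Lemma~\ref{lem:cover} to a $(k+1)$-uniform hypergraph, trying all values of $A$. A $(2+\eps,\gamma)$-approximation then gives a $\gamma$-approximation for vertex cover. This is $NP$-hard for every constant $\gamma<k$ \cite{DGKR}.

For (b), Lemma~\ref{lem:cover} applies with edges of any size. Giving every vertex a twin ensures that edges have at least two vertices, without changing the optimum. A $(2,\gamma)$-approximation thus gives a $\gamma$-approximation for set cover, which is $NP$-hard within a constant times the logarithm of the instance size \cite{RS}.
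\end{proof}

We stress the scope of this theorem. In the three regimes announced in the abstract and the introduction, only machines of \emph{positive cost} are counted as replicas. We do not prove the lower bounds in (a) and (b) when free machines are counted too. Theorem~\ref{thm:main} needs no such convention, since its instances have no free machines.

\section{Extensions to Weighted Completion Time and $L_p$ Norms}
\label{sec:sum}

The hardness of Section~\ref{sec:main} relies on one overloaded machine among many. For an objective that sums over the machines, this effect disappears.

Let $c_i(C)$ be the cost of running the job set $C$ on machine $i$. We consider two cases. In the first, $c_i(C)=(\sum_{j\in C}p_{i,j})^p$ for a fixed positive integer $p$. In the second, $c_i(C)$ is the minimum weighted completion time of $C$, and we put $p=2$. Only sets of eligible jobs are considered. The data are nonnegative integers, and we are promised a schedule with activation cost at most $A$ and objective value at most $V$, where $V>0$.

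\subsection{Two Properties of the Costs}

In both cases $c_i$ extends to a nondecreasing convex function on nonnegative vectors, with $c_i(kx)\le k^pc_i(x)$ for $k\ge1$. For weighted completion time this is Skutella's convex quadratic function \cite{Skutella},
\[
c_i(x)=\frac12\sum_jw_jp_{i,j}x_j+\frac12\sum_{j,j'}\min\{w_jp_{i,j'},w_{j'}p_{i,j}\}\,x_jx_{j'} .
\]
It follows that, for positive $\lambda_1,\ldots,\lambda_k$ with sum $1$,
\begin{equation}
\label{eq:union}
c_i(C_1\cup\cdots\cup C_k)\le\sum_{\ell=1}^k\lambda_\ell^{1-p}\,c_i(C_\ell).
\end{equation}

Also, $c_i(C)$ is a sum of nonnegative \emph{shares} $s_j(i,C)$, $j\in C$, such that
\begin{equation}
\label{eq:share}
c_i(C')\le\sum_{j\in C'}s_j(i,C)\qquad\text{for all }C'\subseteq C .
\end{equation}
In the first case, take $s_j(i,C)=p_{i,j}(\sum_{j'\in C}p_{i,j'})^{p-1}$. In the second, take the weighted completion time of $j$ in an optimal order of $C$.

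\subsection{The Configuration LP}

For a set $S$ of machines, the configuration LP is
\[
\mathrm{LP}(S)=\min\Big\{\sum_{i\in S}\sum_Cc_i(C)z_{i,C}\ :\ \sum_Cz_{i,C}\le1\ \ \forall i,\quad\sum_{i\in S}\sum_{C\ni j}z_{i,C}\ge1\ \ \forall j,\quad z\ge0\Big\}.
\]
We start from the LP on all machines, with the additional constraint $\sum_{i,C}a_iz_{i,C}\le A$. Its value is at most $V$. It can be solved approximately by a standard method, used without activation costs by Sviridenko and Wiese \cite{SW}.

\begin{lemma}
\label{lem:solve}
For fixed $0<\eta<1$, a feasible solution of value at most $(1+\eta)^2V$ can be found in polynomial time.
\end{lemma}
\begin{proof}
The dual maximizes $\sum_j\beta_j-\sum_i\alpha_i-\mu A$ over nonnegative variables, subject to $\beta(C)-\alpha_i-\mu a_i\le c_i(C)$.

Given $\beta$ and $i$, we build a list of job sets. Scan the jobs in nonincreasing order of $w_j/p_{i,j}$, or in any order in the first case, extending every listed set with and without the current job. After each step, classify the sets by load and by cost, both rounded to powers of $1+\eta/(2pn)$, with zero as a separate class. Keep one set of largest $\beta(C)$ in each class. The list has polynomial size. By induction over the jobs, for every $C'$ the final list contains a set $C$ with $\beta(C)\ge\beta(C')$ and $c_i(C)\le(1+\eta)c_i(C')$.

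Run the ellipsoid method on the dual with costs $c_i/(1+\eta)$, requiring objective value at least $(1+\eta)V$ and checking only listed sets. A point that passes all checks would be feasible for the original dual, contrary to weak duality. So the method proves infeasibility with polynomially many constraints. The primal restricted to the corresponding variables has value at most $(1+\eta)^2V$ under the original costs.
\end{proof}

\subsection{Selecting the Machines}

Fix a small constant $\eta>0$. Let $z$ be the solution from Lemma~\ref{lem:solve}, let $V_0$ be its value, and let $y_i=\sum_Cz_{i,C}$. Define $\bar s_j=\sum_i\sum_{C\ni j}z_{i,C}\,s_j(i,C)$, so that $\sum_j\bar s_j=V_0$. Set
\[
k=\left\lceil\frac{\ln(4n/\eta)}{1-\eta}\right\rceil,\qquad\rho=\eta^3k^{1-p},\qquad\Lambda=\left\lceil2\eta^{-2}\ln(1/\rho)\right\rceil=O(\log\log n).
\]
The selection has two phases. The first nearly covers almost all jobs, and the second covers the rest.

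\paragraph{Phase 1.} Activate each machine with $y_i\ge1/\Lambda$, and put $z'_{i,C}=z_{i,C}$ for it. Every other machine independently draws at most one set, choosing $C$ with probability $\Lambda z_{i,C}$. If it draws $C$, activate it and put $z'_{i,C}=1/\Lambda$. All remaining entries of $z'$ are zero. Let $x_{i,j}=\sum_{C\ni j}z'_{i,C}$, and let $F$ be the set of jobs with $\sum_ix_{i,j}<1-\eta$.

\begin{lemma}
\label{lem:phase1}
With probability at least $\eta/4$, the following all hold: $z'$ has value at most $(1+\eta)V_0$, the activation cost is at most $8\Lambda A/\eta$, and $\sum_{j\in F}\bar s_j\le8\rho V_0/\eta$.
\end{lemma}
\begin{proof}
We have $\Exp[z']=z$. By Markov's inequality, the first event has probability at least $\eta/(1+\eta)\ge\eta/2$. The expected activation cost is at most $\Lambda A$.

For each job, $\sum_ix_{i,j}$ has mean at least $1$, and is a nonnegative constant plus a sum of independent variables in $[0,1/\Lambda]$. The Chernoff bound gives $\Pr[j\in F]\le e^{-\eta^2\Lambda/2}\le\rho$. By Markov's inequality, each of the last two events fails with probability at most $\eta/8$.
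\end{proof}

\paragraph{Phase 2.} In each of $k$ rounds, every machine independently draws at most one set, choosing $C$ with probability $z_{i,C}$. Activate every machine that draws a set. Call $(i,C)$ \emph{cheap} for $j$ if $j\in C$ and $s_j(i,C)\le\bar s_j/\eta$. Assign each job of $F$ to a drawn pair that is cheap for it, if there is one. Let $F_i$ be the set of jobs assigned in this way to machine $i$.

\begin{lemma}
\label{lem:phase2}
Suppose the events of Lemma~\ref{lem:phase1} hold. With probability at least $\eta/4$, Phase 2 costs at most $(1+\eta)kA$, assigns all of $F$, and satisfies $\sum_ic_i(F_i)\le8\eta V_0$.
\end{lemma}
\begin{proof}
The expected activation cost is at most $kA$, so the cost bound holds with probability at least $\eta/2$. The cheap pairs of a job have total $z$-weight at least $1-\eta$. None of them is drawn with probability at most $e^{-(1-\eta)k}\le\eta/(4n)$. A union bound over the jobs gives the stated probability.

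The set $F_i$ is a union of at most $k$ subsets of drawn sets. By (\ref{eq:union}) and (\ref{eq:share}),
\[
\sum_ic_i(F_i)\le k^{p-1}\sum_{j\in F}\bar s_j/\eta\le8\eta V_0 .\qedhere
\]
\end{proof}

\begin{theorem}
\label{thm:sum}
For every fixed $\eps>0$, a randomized algorithm with polynomial expected running time finds a set $S$ of machines with activation cost at most $((1+\eps)\ln n+O(1))A$ and $\mathrm{LP}(S)\le(1+\eps)V$.
\end{theorem}
\begin{proof}
Repeat each phase until the events in its lemma hold. Let $S$ be the set of machines activated in the two successful runs. Its cost is at most $((1+O(\eta))\ln n+O(\log\log n))A$, which gives the claimed bound for small enough $\eta$.

To bound $\mathrm{LP}(S)$, we describe a random job set for each machine $i\in S$. Let $H_i=\{j:x_{i,j}\ge1/2\}$. The job set is $C_1\cup C_2\cup C_3\cup F_i$, where:
\begin{itemize}
\item $C_1$ equals $C$ with probability $z'_{i,C}$, and is empty with the remaining probability.
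\item $C_2$ is an independent copy of $C_1$ with probability $4\eta$, and is empty otherwise.
\item $C_3$ includes each $j\in H_i\setminus C_1$ with probability $\min\{1,2\eta/(1-x_{i,j})\}$.
\end{itemize}
If $x_{i,j}<1/2$, then $j\in C_1\cup C_2$ with probability $x_{i,j}+4\eta x_{i,j}(1-x_{i,j})$. Otherwise $j\in C_1\cup C_3$ with probability $\min\{1,x_{i,j}+2\eta\}$. In both cases the probability is at least $\min\{1,(1+2\eta)x_{i,j}\}$. Since $(1+2\eta)(1-\eta)\ge1$, every job outside $F$ is covered to an extent of at least $1$. The jobs of $F$ are covered by the sets $F_i$. So these distributions form a feasible solution of the configuration LP on $S$.

It remains to bound its value. By convexity, $c_i(H_i)\le c_i(2x_i)\le2^p\,\Exp[c_i(C_1)]$. Each job lies in $C_3$ with probability at most $2\eta$, so (\ref{eq:share}) gives $\Exp[c_i(C_3)]\le2\eta\,c_i(H_i)$. Summed over all machines, the sets $C_1$ have expected cost at most $(1+\eta)V_0$, and the other three sets have expected cost $O(\eta)V_0$. Apply (\ref{eq:union}) with weights $1-3\lambda,\lambda,\lambda,\lambda$, where $\lambda=\eta^{1/p}$. This gives
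\[
\mathrm{LP}(S)\le(1-3\lambda)^{1-p}(1+\eta)V_0+\lambda^{1-p}\,O(\eta)V_0\le(1+O(\eta^{1/p}))V .\qedhere
\]
\end{proof}

Any algorithm whose guarantee is relative to the configuration LP can now be run on $S$. For example, Li's rounding \cite{Li} finds a schedule whose weighted completion time is within $1.36+\eps$ of this LP. We thus obtain weighted completion time $(1.36+\eps)V$ at activation cost $((1+\eps)\ln n+O(1))A$. The coefficient of $\ln n$ cannot be made smaller than $1$ unless $P=NP$, since any finite objective value requires the active machines to cover the jobs \cite{DSt}.

\section{Conclusions}

Both factors of the $(2,1+\ln n)$-approximation of Khuller, Li and Saha are essentially optimal, and neither can be improved by giving up a constant factor in the other. For the makespan this remains true if an almost polynomial factor in cost is given up, even in the restricted model that motivated the problem.

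Two questions are left open. First, our lower bound on the cost ratio falls short of a fixed power of $n$, which we obtain only under the sliding scale conjecture. Second, the proof depends on the activation budget. It does not improve the $NP$-hardness of makespan minimization when all machines are available.

\end{document}
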